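\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GDCH}{\operatorname{GDCH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm2}{Theorem}
\newtheorem{conj2}{Conjecture}
\theoremstyle{definition}
\newtheorem*{convention}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The BVF conjecture for powers of LLSS eightfolds]{The Beauville--Voisin--Franchetta conjecture\\ for the first four powers of LLSS eightfolds}
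\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beauville--Voisin--Franchetta conjecture predicts that, on any power of a hyper-K\"ahler variety, divisors and generically defined cycles generate a subring of the Chow ring that injects into cohomology. For a Lehn--Lehn--Sorger--van Straten eightfold $Z$, Laterveer and Vial proved this in codimensions $2$ and $8$ on $Z$ itself. We prove it in every codimension on $Z$, $Z^2$, $Z^3$ and $Z^4$, for every such eightfold. The main step is to determine the generically defined cycles with prescribed symmetries on the $m$-th power of a cubic fourfold, for $m\le16$. We also show that, for this family, the conjecture for all powers is equivalent to the Franchetta property for all powers.
\end{abstract}

\maketitle

\section*{Introduction}

From the twisted cubics on a smooth cubic fourfold containing no plane, Lehn, Lehn, Sorger and van Straten \cite{LLSS} constructed a hyper-K\"ahler eightfold, called an LLSS eightfold. It is of $K3^{[4]}$-type \cite{AL}, and varying the cubic gives a locally complete family. This paper concerns the Chow rings of the powers of these varieties.

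\subsection{The Beauville--Voisin--Franchetta conjecture}
Let $B\subset H^0(\PP^5,\mathcal O(3))$ be the open set of equations of smooth cubic fourfolds containing no plane. For $b\in B$, let $Y_b$ be the cubic and $Z_b$ its LLSS eightfold. The $Z_b$ are the fibers of a family $\mathcal Z\to B$. Set
\[
\GDCH^*(Z_b^n)\coloneqq\operatorname{im}\bigl(\CH^*(\mathcal Z^n_{/B})\to\CH^*(Z_b^n)\bigr),\qquad
R^*(Z_b^n)\coloneqq\bigl\langle\CH^1(Z_b^n),\ \GDCH^*(Z_b^n)\bigr\rangle .
\]
Elements of the first ring are called \emph{generically defined}. They include all cycles that extend over the moduli stack.

Laterveer and Vial \cite[Conjecture~2]{LV} proposed a common generalization of the Beauville--Voisin conjecture \cite{Beau,V08} and of the generalized Franchetta conjecture \cite{OG,FLV}. For LLSS eightfolds, with $B$ in place of the moduli stack, it reads as follows.

\begin{conj2}\label{conj}
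For all $b\in B$, all $n\ge1$ and all $i$, the cycle class map $R^i(Z_b^n)\to H^{2i}(Z_b^n,\QQ)$ is injective.
\end{conj2}

Their main theorem \cite[Theorem~2]{LV} is the case $n=1$, $i\in\{2,8\}$. Earlier, Fu, Laterveer and Vial \cite{FLV2} had shown that $\GDCH^*(Z_b)$ injects into cohomology. The analogous conjecture for double EPW quartics and $n=1$ is treated by Mazzanti \cite{Maz}. Our main result is the following.

\begin{thm2}\label{main}
For every LLSS eightfold $Z_b$ and every $n\le4$, the cycle class map
\[ R^i(Z_b^n)\ \longrightarrow\ H^{2i}(Z_b^n,\QQ) \]
is injective for all $i$.
\end{thm2}

When $n=4$ and $Z_b$ has Picard number $18$ or $19$, the proof uses the algebraicity of the Kuga--Satake correspondence for K3 surfaces, from the recent preprint \cite{OAI}. The other cases do not depend on that preprint.

We do not prove Conjecture~\ref{conj} for $n\ge5$. For higher powers we obtain the next statement, in which finite-dimensionality is meant in the sense of Kimura and O'Sullivan \cite{Kim}.

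\begin{thm2}\label{higher}\hfill
\begin{enumerate}[(i)]
\item Let $n\ge4$ and $r\coloneqq23-\rho(Z_b)$. Assume that $3n\le2r+1$, or that $Y_b$ has finite-dimensional motive. Then the subring of $\CH^*(Z_b^n)$ generated by divisors and by the pullbacks of $\GDCH^*(Z_b^4)$ along all projections injects into cohomology.
\item Conjecture~\ref{conj} holds if and only if $\GDCH^*(Z_b^n)$ injects into cohomology for all $b$ and $n$. If it holds, then every smooth cubic fourfold has finite-dimensional motive.
\end{enumerate}
\end{thm2}

In \cite[Corollary~1.10]{LV}, the passage from the Franchetta property to Conjecture~\ref{conj} relies on Murre's conjecture (D). Part (ii) does not need it.

\subsection{Powers of cubic fourfolds}
Let $Y$ be the generic cubic fourfold, defined over $K\coloneqq\C(B)$. Let $h$ be its hyperplane class, and let
\[ \pi\coloneqq\Delta_Y-\tfrac13\textstyle\sum_{j=0}^4h^j\times h^{4-j} \]
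be the projector on its primitive motive. A class on $Y^m$ is \emph{tautological} if it is a linear combination of products of classes $\pi_{ij}$ and $h_k^a$ in which no index occurs twice.

We call a partition of $\{1,\dots,m\}$ into $s$ blocks \emph{admissible} if
\[ m\le16,\qquad s\le8,\qquad m+s\le20, \]
and if, when $m\ge13$, some block has at least three elements. The partition induced on a subset is then admissible too.

\begin{thm2}\label{cubic}
Fix an admissible partition, and let $G\subset\Sy_m$ be the group of permutations preserving each block. Then every $G$-invariant class in $\CH^*(Y^m)$ is tautological.
\end{thm2}

For $m\le4$ this follows from \cite[Theorem~2]{FLV2}. As in \cite{PSY,FLV,FLV2}, we stratify $(\PP^5)^m$ by the number of conditions imposed on cubics. This reduces the problem to configurations with the Cayley--Bacharach property (Section~\ref{S:negl}). We do not compute the Chow groups of the strata. Instead, we discard the configurations with many points on a linear space or on a curve, using the motives of the corresponding sections of $Y$ (Section~\ref{S:sections}). Only complete intersections of four quadrics in $\PP^4$ remain (Section~\ref{S:CB}), and an action of an orthogonal group takes care of them (Section~\ref{S:cubic}). Theorems~\ref{main} and~\ref{higher} are deduced in Section~\ref{S:main}.

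\begin{convention}
Chow groups and Chow motives have $\QQ$-coefficients. For $I\subset\{1,\dots,m\}$, we write $I^c$ for the complement, $\Sy_I$ for the group of permutations fixing $I^c$ pointwise, and $G_I\coloneqq G\cap\Sy_I$. Averaging over a finite group $G$ is denoted by $e_G$. The letter $\Omega$ stands for an algebraic closure of a finitely generated extension of $K$; such a field is abstractly isomorphic to $\C$.
\end{convention}

\section{Negligible cycles}\label{S:negl}

\begin{definition}
A class in $\CH^*(Y^m)$ is \emph{negligible} if it is the sum of a class killed by $\pi^{\otimes m}$ and of classes supported on the diagonals $\{x_i=x_j\}$. For a subgroup $G\subset\Sy_m$, a closed subset $N\subset Y^m$ is \emph{$G$-negligible} if $e_Gz$ is negligible for every class $z$ supported on $N$.

For a locally closed subset $A\subset(\PP^5)^m$ defined over $\C$, put $Y_A\coloneqq A_K\cap Y^m$. If $A$ is closed, we call it $G$-negligible when $Y_A$ is.
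\end{definition}

Negligible classes form an $\Sy_m$-stable subspace. Hence a $G$-negligible set remains so when $G$ is enlarged. Finite unions of $G$-negligible sets are $G$-negligible. By the projective bundle formula, a class restricted from $Y^{i-1}\times\PP^5\times Y^{m-i}$ is killed by $\pi^{\otimes m}$. This applies in particular to multiples of $h_i$.

\begin{lemma}\label{descent}
Fix a partition of $\{1,\dots,m\}$, with group $G$. Suppose that for every non-empty subset $I$, all $G_I$-invariant classes on $Y^I$ are negligible. Then all $G$-invariant classes on $Y^m$ are tautological.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $z$ be $G$-invariant, and write $\Delta_Y=\pi+\frac13\sum h^j\times h^{4-j}$ in each factor. Every resulting term other than $\pi^{\otimes m}z$ is the external product of powers of $h$ and a $G_I$-invariant class on a smaller power $Y^I$. Such terms are tautological.

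By hypothesis, $\pi^{\otimes m}z$ is a sum of classes $e_G\pi^{\otimes m}(\delta_{ij})_*w$, where $\delta_{ij}\colon Y^{m-1}\to Y^m$ is a diagonal embedding. We may average $w$ over $G_{\{i,j\}^c}$. Let $\delta\colon Y\to Y^2$ be the diagonal. The correspondence $\pi^{\otimes2}\circ\delta_*\circ\pi$ is homologically trivial for degree reasons, so it vanishes by the Franchetta property for $Y^3$ \cite[Theorem~2]{FLV2}. Moreover $\pi^{\otimes2}\delta_*h^a=0$ for $a>0$. Therefore $\pi^{\otimes m}(\delta_{ij})_*w=\pi_{ij}\times w'$ for a $G_{\{i,j\}^c}$-invariant class $w'$ on $Y^{m-2}$, and the induction hypothesis applies.
\end{proof}

\subsection{Reduction to Cayley--Bacharach sets}
A non-empty finite set $\Gamma=\{x_i\}\subset\PP^5(\C)$ is $CB(j)$ if every form of degree $j$ vanishing at all its points but one vanishes on $\Gamma$. Equivalently, after lifting the points to vectors, there is a relation $\sum c_ix_i^j=0$ in $\Sym^j\C^6$ with all $c_i\ne0$. The following lemma is due to Eisenbud and Koh \cite{EK}.

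\begin{lemma}\label{EK}
If $\Gamma$ is $CB(j)$, then some linear subspace of dimension $e\ge1$ contains at least $je+2$ points of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not, and project from a point $x\in\Gamma$. Any subset of $\Gamma\setminus\{x\}$ whose image in $\C^6/x$ has rank $e$ has at most $je$ elements. By the matroid partition theorem \cite{Ed}, $\Gamma\setminus\{x\}$ is a union of $j$ subsets that are linearly independent modulo $x$. Each lies in a hyperplane avoiding $x$. The product of these hyperplanes contradicts $CB(j)$.
\end{proof}

Let $\CC\subset(\PP^5)^m$ be the set of tuples of distinct points forming a $CB(3)$ set.

\begin{lemma}\label{support}
Let $A,A'\subset(\PP^5)^m$ be closed, with $A\cap\CC\subset A'$. If $A'$ is $G$-negligible, then so is $A$.
\end{lemma}

\begin{proof}
If all tuples in a locally closed set $T$ impose the same number of conditions on cubics, then $Y_T$ is the generic fiber, over the space of cubics, of a vector bundle on $T$. Thus
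\begin{equation}\label{bundle}
\text{the flat pullback}\quad\CH_*(T)\to\CH_*(Y_T)\quad\text{is surjective.}
\end{equation}

By noetherian induction, we may assume that $A$ is irreducible and that its proper closed subsets are $G$-negligible. We may also assume that $A$ lies neither in $A'$ nor in a diagonal. Choose a dense open subset $A^\circ$, disjoint from $A'$ and the diagonals, on which every subtuple imposes a constant number of conditions. There is then an index $i$ such that, throughout $A^\circ$, the condition imposed by $x_i$ is independent of the others.

By \eqref{bundle}, we only need to treat the class of the closure of $Y_{A^\circ}$. Let $Y'\coloneqq A^\circ_K\cap(Y^{i-1}\times\PP^5\times Y^{m-i})$. The condition $x_i\in Y$ cuts out $Y_{A^\circ}$ in $Y'$ as a reduced divisor, since it defines a subbundle of corank one. Intersecting the closure of $Y'$ with $Y^m$ therefore gives $[\overline{Y_{A^\circ}}]$ plus a class supported on $Y_{A\setminus A^\circ}$. This sum is killed by $\pi^{\otimes m}$.
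\end{proof}

\subsection{A fiberwise criterion}
Let $T$ be a projective $K$-scheme and $W\subset T\times\PP^5$ a closed subset. Put $X\coloneqq W\cap(T\times Y)$. For $I\subset\{1,\dots,m\}$ and $t\in T(\Omega)$, set
\[ X(I)\coloneqq X^I_{/T}\times Y^{I^c},\qquad X_t(I)\coloneqq X_t^I\times Y_\Omega^{I^c}. \]
We single out two kinds of classes on $X_t(I)$.
\begin{itemize}
\item The \emph{ambient} classes are spanned by those obtained, for some $i\in I$, by intersecting a cycle on $W_t\times X_t^{I\setminus\{i\}}\times Y_\Omega^{I^c}$ with the divisor $Y$ in the $i$-th factor. They include all multiples of $h_i$.
\item The \emph{removable} classes are spanned by the $e_{G'}z$, where $G'\subset\Sy_I$ is any subgroup and $z$ is supported on the base change of a $G'$-negligible closed subset of $Y^m$. They include all classes supported on a diagonal.
\end{itemize}
We write $\equiv$ for congruence modulo ambient and removable classes. The next lemma is a spreading argument in the style of \cite{BS,Via}.

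\begin{lemma}\label{criterion}
Let $G\subset\Sy_I$. If for every $\Omega$ and every $t\in T(\Omega)$ all $G$-invariant classes on $X_t(I)$ are $\equiv0$, then the image of $X(I)$ in $Y^m$ is $G$-negligible.
\end{lemma}

\begin{proof}
Let $z$ be a class on $X(I)$ supported over an irreducible closed subset $T'\subset T$. We show by induction on $\dim T'$ that $e_Gz$ has negligible image. Over the geometric generic point of $T'$, write $e_Gz$ as a sum of ambient and removable classes. This identity is defined over a finite extension of $K(T')$. Let $T''$ be the normalization of $T'$ in that extension.

Extend each term over $T''$ by first taking the closure of the underlying cycle, and then intersecting with $Y$ or averaging over $G'$. The extended terms have negligible images in $Y^m$. Their pushforwards to $X(I)$ add up to $\deg(T''/T')\,e_Gz$, up to a class supported over a proper closed subset of $T'$. Apply $e_G$ and use the induction hypothesis.
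\end{proof}

When using this criterion, we lift invariant classes to invariant classes on $\wt X^I\times Y_\Omega^{I^c}$, for a suitable proper surjection $\wt X\to X_t$. If $\wt X$ is a disjoint union of smooth rational curves or surfaces, its diagonal is a sum of external products. All classes are then sums of external products of classes on the copies of $\wt X$ and a class on $Y^{I^c}_\Omega$. We leave the latter factor out of the notation. For odd cohomology we use the following fact.

\begin{lemma}\label{lefschetz}
Let $M=\hh^1(A)$ for an abelian variety $A$ of dimension $g$ over $\Omega$. Let $\theta\in\CH^1(\Sym^2M)$ be a non-zero multiple of a symmetric ample class, and let $N$ be any motive. For $a>g\ge1$, every class in $\CH^*(\Sym^aM\otimes N)$ has the form $e_{\Sy_a}(\theta\times z)$. For $a>2g$ one has $\Sym^aM=0$.
\end{lemma}

\begin{proof}
We have $\Sym^aM=\hh^a(A)$. For $g<a\le2g$, multiplication by $\theta^{a-g}$ is an isomorphism from a twist of $\hh^{2g-a}(A)$ onto $\hh^a(A)$, by K\"unnemann's theorem \cite{Ku}.
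\end{proof}

For a smooth connected projective curve $C$ with a zero-cycle $o$ of degree one, the lemma applies to $M=\hh^1(C)$ and $\theta_C\coloneqq\Delta_C-o\times C-C\times o$.

\section{Points on linear sections and on curves}\label{S:sections}

We will use the following properties of the generic cubic:
\begin{equation}\label{general}
\begin{gathered}
Y_\Omega\text{ contains no plane and no cone over a twisted cubic,}\\
\text{and none of its hyperplane sections is a cone.}
\end{gathered}
\end{equation}
Indeed, a plane, a cone over a twisted cubic, and a hyperplane with a marked vertex depend on $9$, $21$ and $9$ parameters. They impose $10$, $22$ and $15$ linear conditions respectively.

\begin{proposition}\label{line}
The set of tuples in $Y^m$ for which three prescribed points lie on a line contained in $Y$ is negligible for the trivial group.
\end{proposition}

\begin{proof}
Let $F$ be the Fano variety of lines of $Y$, and let $P\subset F\times Y$ be the universal line. Put $P'\coloneqq(\mathrm{id}\otimes\pi)[P]$.

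\smallskip
{\it First step: five points on a line.} For $\alpha\in\CH^*(F)$, let $\Phi(\alpha)\in\CH^*(Y^5)$ be the pushforward of $\alpha\cdot P'_1\cdots P'_5$ from $F\times Y^5$. We claim that $\Phi=0$.

Voisin's rational self-map of $F$ sends a line $L$ to the line $L'$ for which $2L+L'$ is a plane section. It has degree $16$ \cite{V04}. Choose a resolution $\tau\colon\wt F\to F$ on which both this map, denoted by $\varphi\colon\wt F\to F$, and the plane are defined everywhere. As $Y_\Omega$ contains no plane, $2\tau^*P+\varphi^*P$ is the intersection of the family of planes with $\wt F\times Y$. Hence $\varphi^*P'=-2\tau^*P'$, and the projection formula gives
\[ 16\,\Phi(\alpha)=(-2)^5\,\Phi(\tau_*\varphi^*\alpha). \]
The ring $\CH^*(F)$ injects into cohomology \cite[Theorem~1.9 and Section~3]{FLV}. Since $\tau_*\varphi^*$ preserves integral cohomology, its eigenvalues are algebraic integers. So $1+2\tau_*\varphi^*$ is invertible on $\CH^*(F)$, and the claim follows.

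\smallskip
{\it Second step: all classes on $Y^5$ are tautological.} By Lemma~\ref{EK}, the set $\CC$ is empty for $m\le4$ and consists of collinear tuples for $m=5$. Five distinct collinear points of $Y$ lie on a line contained in $Y$. The Chow group of the fifth fiber power of $P\to F$ is spanned by pullbacks from $F$ and multiples of the $h_i$. By the first step and Lemma~\ref{support}, all classes on $Y^m$ are negligible for $1\le m\le5$. Lemma~\ref{descent} applies.

\smallskip
{\it Third step: conclusion.} The incidence correspondence $\mathcal I={}^tP\circ P$ satisfies $\mathcal I^2=2\Delta_F+\mathcal I\cdot a+a'$, where $a$ and $a'$ are sums of external products of Schubert classes; see \cite{V08} and \cite[Proposition~17.4]{SV}. As $\mathcal I$ factors through $Y$, its self-intersection factors through $Y^2$. So $\Delta_F$ is a sum of correspondences factoring through $Y^2$.

Modulo multiples of the $h_i$, a class supported on our set comes from $F\times Y^{m-3}$ through the correspondence $P_1P_2P_3$. It is thus a sum of classes $(\gamma\otimes\mathrm{id})_*w$, with $w\in\CH^*(Y^2\times Y^{m-3})$ and $\gamma\in\CH^*(Y^2\times Y^3)$. By the second step, we may take $\gamma$ to be a tautological monomial. If one of its last three indices occurs in no factor $\pi_{ij}$, then $\pi^{\otimes m}$ kills $(\gamma\otimes\mathrm{id})_*w$. Otherwise two of these three indices are paired with each other. The class then has the form $\pi_{ij}\times w'$, which is negligible.
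\end{proof}

In particular, an external product in which the same line occurs three times is removable.

\subsection{Linear sections}
Let $\Lambda(I,e)\subset(\PP^5)^m$ be the closed set of tuples such that the $x_i$, $i\in I$, lie in a linear subspace of dimension $e$. We prove the next three propositions by applying Lemma~\ref{criterion} to the universal linear subspace over the Grassmannian.

\begin{proposition}\label{plane}
The set $\Lambda(I,2)$ is $G$-negligible if $|I|\ge5$ and $G\subset\Sy_I$ contains a transposition, or if $|I|=4$ and $G=\Sy_I$.
\end{proposition}

\begin{proof}
Here $X_t$ is a plane cubic. Suppose it is smooth, and take $o=h/3$. Both $o$ and $[X_t]$ are ambient, so only $\hh^1(X_t)^{\otimes I}$ contributes. By Lemma~\ref{lefschetz}, an invariant class there has a factor $\theta_{X_t}$, and is therefore $\equiv0$.

Suppose $X_t$ is singular. Its components are rational, and points are ambient. If $X_t$ is integral, all classes are ambient. Otherwise $\CH_1(X_t)$ is spanned by the ambient class and at most two lines $L,L'$. When $|I|\ge5$, one of these lines occurs three times in every product. When $|I|=4$, only the symmetrized product $L^2L'^2$ remains, and it is needed only if $X_t$ consists of three distinct lines $L,L',L''$. In that case $0\equiv L\,L''^3\equiv-L(L+L')^3\equiv-3L^2L'^2$.
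\end{proof}

\begin{proposition}\label{surface}
If $|I|\ge11$, and $J\subset I$ has three elements, then $\Lambda(I,3)$ is $\Sy_J$-negligible.
\end{proposition}

\begin{proof}
We may assume $|I|=11$. By \eqref{general}, $S\coloneqq X_t$ is an integral cubic surface. There are four cases \cite[Chapters~8 and~9]{Dol}.

Suppose $S$ is a cone over a smooth cubic $E$. It is resolved by a $\PP^1$-bundle over $E$. Modulo multiples of $h$, classes are pulled back from $E$. The pullbacks of $[E]$ and of its hyperplane class give ambient classes on $S$. So only $\hh^1(E)^{\otimes I}$ contributes, and $\Sym^3\hh^1(E)=0$.

Suppose $S$ is not normal. It is singular along a line, and projection from this line resolves $S$ by a $\PP^1$-bundle over $\PP^1$ whose fibers map to lines. Thus $\CH_*(S)$ is spanned by ambient classes and one line, and every product is $\equiv0$.

Suppose $S$ is singular with rational double points. Its minimal resolution is rational, with Picard group of rank $7$ spanned by $(-1)$-curves and $(-2)$-curves. The former map to lines and the latter are contracted. So $\CH_*(S)$ is spanned by ambient classes and at most five lines. Among eleven factors, some line occurs three times.

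Finally, suppose $S$ is smooth, and choose six disjoint lines $e_1,\dots,e_6$. They span $\CH_*(S)$ modulo ambient classes. The intersection matrix of the $e_i-h/3$ is $-(\delta_{ij}+\frac13)$, with inverse $-(\delta_{ij}-\frac19)$. Hence, in any two positions,
\begin{equation}\label{diagS}
0\equiv-9\Delta_S\equiv9\textstyle\sum_ie_i\times e_i-\sum_{i,j}e_i\times e_j .
\end{equation}
Consider a word of length $11$ in the $e_i$ in which no letter occurs three times. One letter $y$ occurs once, and the five others occur twice. Let $x$ be one of those five, and freeze the eight positions occupied by the remaining four letters. Filling the three free positions gives a removable class whenever one of these four letters is used, and also for $xxx$ and $yyy$.

Six fillings remain. Multiplying \eqref{diagS} by $x$ in the third free position gives $8\,yyx\equiv xyx+yxx$. Permuting the positions and the letters $x,y$, we find that eight times each of the six fillings is congruent to the sum of two others. This linear system is strictly diagonally dominant, so all six are $\equiv0$.
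\end{proof}

\begin{proposition}\label{threefold}
If $|I|\ge6$, then $\Lambda(I,4)$ is $\Sy_I$-negligible.
\end{proposition}

\begin{proof}
We may assume $|I|=6$. Suppose first that the cubic threefold $X_t$ is smooth. The projector $\theta\coloneqq\Delta_{X_t}-\frac13\sum h^j\times h^{3-j}$ cuts out a twist of $\hh^1$ of the five-dimensional intermediate Jacobian \cite{GG}. Viewed as a class on the square of this motive, $\theta$ is a non-zero multiple of the polarization. The other summands give ambient classes, and $\theta\equiv0$. We conclude by Lemma~\ref{lefschetz}.

Now let $x$ be a singular point of $X_t$. By \eqref{general}, $X_t$ has an equation $x_0q+c$, where $q$ and $c$ are coprime non-zero forms of degrees $2$ and $3$ on $\PP^3$. Let $X'$ be the blow-up of $X_t$ at $x$. Projection from $x$ gives a morphism $p\colon X'\to\PP^3$. It is an isomorphism away from the curve $C=\{q=c=0\}$, and $E\coloneqq p^{-1}(C)$ is a $\PP^1$-bundle over $C$. Let $C_j$ be the reduced irreducible components of $C$, with normalizations $\wt C_j$. The sum of their genera is at most $h^1(\mathcal O_C)=4$.

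The cone over each $C_j$ is an ambient class on $X_t$. Indeed, \eqref{general} excludes that $C_j$ is a line or a twisted cubic. It also excludes a conic, since a quadric surface in $Y_\Omega$ has a residual plane. If $C_j$ is a plane cubic, its cone is a linear section. At most one other component exists, and the ambient class $X_t\cdot\{q=0\}$ is a combination of all the cones with positive coefficients.

Let $\xi\coloneqq p^*\mathcal O(1)$. The classes $\xi^j\cap[X']$ push forward to $h^j\cap[X_t]$, up to a multiple of $[x]$. They are ambient, because $x$ lies on a line in $X_t$. By the localization sequence, applied to each factor in turn, only classes on $E^I\times Y_\Omega^{I^c}$ need to be considered. Modulo multiples of the $h_i$, these come from $(\bigsqcup\wt C_j)^I\times Y_\Omega^{I^c}$. On $\wt C_j$, choose $o$ proportional to the hyperplane class. Then $[\wt C_j]$ and $o$ both give ambient classes. So only $M^{\otimes I}$ contributes, where $M\coloneqq\bigoplus_j\hh^1(\wt C_j)$.

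The preimage of $\Delta_{\PP^3}$ in $X'\times X'$ has pure dimension $3$. By \cite[Proposition~7.1]{Ful},
\[ \textstyle\sum_j\xi^j\times\xi^{3-j}=[\Delta_{X'}]+\sum_jn_j\,[p^{-1}(C_j)\times_{C_j}p^{-1}(C_j)]\qquad\text{with all }n_j>0 .\]
The image of $\theta\coloneqq\sum n_j\theta_{\wt C_j}$ is therefore $\equiv0$. As the $n_j$ are positive, Lemma~\ref{lefschetz} applies to $M$ and $\theta$.
\end{proof}

\subsection{Curves}
Fix an admissible partition with $s$ blocks and group $G$. Put $\kappa\coloneqq8/3$ if $s=8$, and $\kappa\coloneqq13/5$ if $s\le7$. Let $A(I,d)\subset(\PP^5)^m$ be the closed set of tuples such that the $x_i$, $i\in I$, lie on the support of an effective $1$-cycle of degree $d$ contained in a hyperplane.

\begin{proposition}\label{curve}
If $|I|>\kappa d$, then $A(I,d)$ is $G_I$-negligible.
\end{proposition}

\begin{proof}
Put $a\coloneqq|I|$. Let $\beta$ be a largest intersection of $I$ with a block, and put $k\coloneqq|\beta|\ge a/s$. Admissibility gives $d\le6$ and the following bounds:
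\[
\begin{array}{c|cccccc}
d&1&2&3&4&5&6\\\hline
a\ge&3&6&8&11&14&16\\
s\le&8&8&8&8&6&4\\
k\ge&1&1&2&2&3&4
\end{array}
\]
For $d=3$, we used that $a\ge9$ when $s=8$. In all cases $a+k>3d$.

We apply Lemma~\ref{criterion} to the Chow variety of the cycles in question, arguing by induction on $d$. If the cycle is not integral, every tuple on it has more than $\kappa d'$ of its points $x_i$, $i\in I$, on some component of degree $d'<d$. By induction, all invariant classes on that fiber are removable. So let $W_t=C$ be an integral curve of degree $d$.

\smallskip
{\it First case: $C\not\subset Y_\Omega$.} Then $X_t=\{p_1,\dots,p_N\}$ with $N\le3d$, and there is an ambient class $\sum n_jp_j$ with all $n_j>0$. Products with a repeated point are removable. Fix distinct points in the $a-k$ positions of $I\setminus\beta$, and call the unused points $p_1,\dots,p_u$. We have $u\le3d-a+k\le2k-1$.

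Modulo repetitions, the symmetrized products in the positions $\beta$ form the degree $k$ part of
\[ \QQ[p_1,\dots,p_u]/(p_1^2,\dots,p_u^2)=H^*\bigl((\PP^1)^u,\QQ\bigr). \]
Since $u\le2k-1$, the hard Lefschetz theorem shows that every element of degree $k$ is a multiple of $\sum_{j\le u}n_jp_j$. Hence all $\Sy_\beta$-invariant classes are $\equiv0$.

\smallskip
{\it Second case: $C\subset Y_\Omega$.} If $C$ is a line, a plane cubic, or a curve of degree at least $5$ in a $\PP^3$, we apply Proposition~\ref{line}, \ref{plane} or~\ref{surface} respectively. There is no plane curve of degree at least $4$ in $Y_\Omega$. Let $g$ be the genus of the normalization $\wt C$. By Castelnuovo's bound, the remaining possibilities are:
\begin{enumerate}[(a)]
\item $g=0$ and $d\ge2$;
\item $g=1$, $d=4$, and $C$ spans a $\PP^3$;
\item $d\in\{5,6\}$ and $1\le g\le d-4$.
\end{enumerate}
Decompose $\hh(\wt C)$ using $o=h/d$, whose image is ambient. A $G_I$-invariant class is congruent to a sum, over $J\subset I$, of images of classes $[\wt C]^J\times z_J$. Here $z_J$ is a $G_{I\setminus J}$-invariant class on $\hh^1(\wt C)^{\otimes(I\setminus J)}\otimes\hh(Y_\Omega^{I^c})$. If $I\setminus J$ contains $g+1$ elements of one block, this term is $\equiv0$ by Lemma~\ref{lefschetz}. Otherwise $|J|\ge a-gs$. The term is $\Sy_J$-invariant. In cases (a) and (c) we have $|J|\ge6$, so it is removable by Proposition~\ref{threefold}. In case (b) we have $|J|\ge3$ and $a\ge11$, so it is removable by Proposition~\ref{surface}.
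\end{proof}

\section{Cayley--Bacharach sets of at most sixteen points}\label{S:CB}

We keep the admissible partition. Let $\DD\subset(\PP^5)^m$ be the union of the following closed sets:
\begin{itemize}
\item $\Lambda(I,2)$, where $|I|\ge5$ and $I$ contains two elements of one block, or where $I$ consists of four elements of one block;
\item $\Lambda(I,3)$, where $|I|\ge11$ and $I$ contains three elements of one block;
\item $A(I,d)$, where $|I|>\kappa d$.
\end{itemize}
By Section~\ref{S:sections}, $\DD$ is $G$-negligible.

It is a classical principle that small Cayley--Bacharach sets lie on linear spaces or on curves of low degree; see for instance \cite{EGH,LU}. We need the following precise form.

\begin{proposition}\label{classification}
If $\Gamma\in\CC\setminus\DD$, then $m=16$ and $\Gamma$ is a complete intersection of four quadrics in a hyperplane.
\end{proposition}

\begin{proof}
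Since $\Gamma\notin\DD$, a line contains at most two points of $\Gamma$, a conic at most five, and a plane at most $\max(4,s)$. Contracting the relation $\sum c_ix_i^3=0$ with a linear form $l$ gives $\sum c_il(x_i)x_i^2=0$. This has two consequences.
\begin{enumerate}[(1)]
\item If $\Gamma$ spans a $\PP^e$, it imposes at most $m-e-1$ conditions on quadrics.
\item A linear subspace not containing $\Gamma$ misses at least seven of its points.
\end{enumerate}
For (2), take a general $l$ vanishing on the subspace. The missed points then form a $CB(2)$ set. If there were at most six of them, Lemma~\ref{EK} would make them six coplanar points, and these would lie on a conic.

\smallskip
{\it First step: $\Gamma$ spans a $\PP^4$ and $m\ge14$.} By Lemma~\ref{EK}, some $\PP^e$ contains at least $3e+2$ points, and necessarily $2\le e\le4$. If $e=2$, then $s=8$ and so $m\le12$. In every case, (2) shows that $\Gamma\subset\PP^e$.

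If $e=2$, then $m=8$, and $\Gamma$ lies on a conic by (1). This is excluded. Suppose next that $\Gamma\subset\PP^3$ with $m\ge11$. If $m\ge13$, some block has three elements and $\Gamma\in\DD$. If $m\le12$, then $\Gamma$ spans $\PP^3$ and lies on two independent quadrics by (1). These meet either in a quartic curve, which is excluded as $m>4\kappa$, or in the union of a plane and a line, which is excluded by (2). This proves the first step.

\smallskip
We now work in this $\PP^4$. We have $s\le6$. By (1), the space $Q$ of quadrics through $\Gamma$ has dimension at least $20-m\ge4$.

\smallskip
{\it Second step: the base locus of $Q$ has dimension at most $1$.} Suppose it contains an irreducible surface $\Sigma$. A non-degenerate surface in $\PP^4$ lies on at most three independent quadrics, so $\Sigma$ is degenerate. If $\Sigma$ spans a hyperplane $\{l=0\}$, then three independent members of $Q$ are divisible by $l$. The points of $\Gamma$ off this hyperplane are then collinear, which contradicts (2).

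So $\Sigma$ is a plane $\{l_1=l_2=0\}$. It contains at most six points of $\Gamma$, so $\Gamma'\coloneqq\Gamma\setminus\Sigma$ spans $\PP^4$ by (2). We may assume that $l_1$ has no zero on $\Gamma'$. Let $U$ be the five-dimensional space of functions $l/l_1$ on $\Gamma'$, and put $v\coloneqq l_2/l_1$. Evaluating on $\Gamma'$ the nine-dimensional space of quadrics through $\Sigma$ gives
\[ \dim(U+vU)=9-\dim Q\le m-11\le5 .\]
Thus $m=16$, $s\le4$ and $vU\subset U$. The function $v$ is not constant. Let $\Gamma_1$ be one of its fibers and $\Gamma_2\coloneqq\Gamma'\setminus\Gamma_1$. The characteristic function of $\Gamma_1$ is a polynomial in $v$, so $U=U|_{\Gamma_1}\oplus U|_{\Gamma_2}$. One of the $\Gamma_j$ therefore lies on a line, and the other in a hyperplane. This hyperplane misses at most $2+4$ points of $\Gamma$, which contradicts (2).

\smallskip
Three general members of $Q$ now cut out a connected curve $C$ with $\omega_C=\mathcal O_C(1)$. Let $C_1$ be the reduced union of the curves in the base locus of $Q$. Let $C_2$ be the reduced union of the other components of $C$. By Bertini's theorem, $C$ is generically reduced along $C_2$. As $C$ is Cohen--Macaulay, it coincides with $C_2$ away from $C_1$.

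\smallskip
{\it Third step: $\Gamma\not\subset C_1$.} Put $d\coloneqq\deg C_1$. A general hyperplane meets $C_1$ in $d$ points of a complete intersection of three quadrics in $\PP^3$. By the Cayley--Bacharach theorem \cite[Theorem~CB7]{EGH}, any seven or fewer of these impose independent conditions on quadrics. The space $Q$ restricts injectively to the hyperplane, so
\[ \min(d,7)\le10-\dim Q\le m-10 .\]
Hence $d\le m-10$. For $14\le m\le16$ this gives $m>\frac{13}5d$, and $\Gamma\subset C_1$ would imply $\Gamma\in\DD$.

\smallskip
{\it Fourth step: conclusion.} Put $\Gamma_0\coloneqq\Gamma\setminus C_1$, which is non-empty. Let $\omega$ be the dualizing sheaf of $C_2$. Then $\omega(2)=\mathcal Hom(\mathcal O_{C_2},\mathcal O_C(3))$ is a subsheaf of $\mathcal O_C(3)$, equal to it near $\Gamma_0$. Its global sections lift to cubics on $\PP^4$ that vanish on $C_1$. Since $\Gamma$ is $CB(3)$, evaluation of these sections on $\Gamma_0$ is not surjective. So $H^1(\mathcal I_{\Gamma_0}\,\omega(2))\ne0$, and duality provides a non-zero map $\phi\colon\mathcal I_{\Gamma_0}\,\omega(2)\to\omega$.

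A general $q\in Q$ defines a map $q\colon\omega\to\mathcal I_{\Gamma_0}\,\omega(2)$ of torsion-free sheaves, which is generically an isomorphism. The composite $\phi\circ q$ is a non-zero element of $\operatorname{End}(\omega)=H^0(\mathcal O_{C_2})$. It is thus invertible on some connected component $C_0$ of $C_2$. There the map $q$ is split injective with torsion cokernel, hence an isomorphism. This means that the zero scheme of $q$ on $C_0$ is exactly $\Gamma_0\cap C_0$. In particular $C_0$ does not meet $C_1$. As $C$ is connected, $C=C_0$, and $\Gamma=C\cap\{q=0\}$ as schemes.
\end{proof}

\section{Proof of Theorem~\ref{cubic}}\label{S:cubic}

By Lemma~\ref{descent}, it suffices to show that $(\PP^5)^m$ is $G$-negligible for every admissible partition with $m\ge1$. For $m\le15$, this follows from Lemma~\ref{support} and Proposition~\ref{classification}.

Let $m=16$. Then $s\le4$, so we may assume that $\beta\coloneqq\{13,14,15,16\}$ lies in one block. Let $S\subset(\PP^5)^{16}$ be the locally closed set of reduced complete intersections of four quadrics in a hyperplane for which $x_{13},\dots,x_{16}$ are not coplanar. Proposition~\ref{classification} gives $\CC\subset\DD\cup S$. By Lemma~\ref{support}, the set $\overline S\setminus S$ is $G$-negligible, and it remains to prove the same for $\overline S$.

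\smallskip
{\it First step: forgetting four points.} Let $S'\subset(\PP^5)^{12}$ be the set of tuples of distinct points that span a hyperplane and lie there on exactly four independent quadrics, with finite and reduced intersection. By \cite[Theorem~CB7]{EGH}, twelve points of a complete intersection of four quadrics in $\PP^4$ lie on a further quadric if and only if the other four are coplanar. Hence $S\to S'$ is a finite \'etale cover with group $\Sy_\beta$. All tuples in $S$ impose $15$ conditions on cubics. By \eqref{bundle}, the $\Sy_\beta$-invariant classes on $Y_S$ are pulled back from $S'$.

\smallskip
{\it Second step: an orthogonal symmetry.} A tuple in $S'$ imposes $11$ conditions on quadrics. So it satisfies a relation $\sum a_ix_i^2=0$ that is unique up to a scalar. Let $S'_J$ be the stratum on which $\{i:a_i\ne0\}=J$. The points indexed by $J$ form a $CB(2)$ set with no three collinear points. Therefore $|J|\ge6$, by Lemma~\ref{EK}. We claim that $\Sy_J$ acts trivially on $\CH_*(S'_J)$.

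Let $T_J\subset\PP\bigl((\C^6)^J\bigr)\times(\PP^5)^{\{1,\dots,12\}\setminus J}$ be the locally closed set of $\bigl([v_i]_{i\in J},(x_j)_{j\notin J}\bigr)$ such that $\sum_{i\in J}v_i^2=0$ and such that the $v_i$ and $x_j$ together span a hyperplane. The orthogonal group $\mathrm O(\C^J)$ acts on $T_J$ through $(\C^6)^J=\C^6\otimes\C^J$.

The locus $T_J^\circ$ where all $v_i$ are non-zero and the resulting tuple lies in $S'$ is open in $T_J$. Indeed, such a tuple imposes at most $11$ conditions on quadrics, so equality is an open condition, as are the other conditions defining $S'$. The stratum $S'_J$ is the quotient of $T^\circ_J$ by the group $\mu_2^J$ of sign changes. We obtain an $\Sy_J$-equivariant surjection
\[ \CH_*(T_J)^{\mu_2^J}\longrightarrow\CH_*(S'_J). \]
The connected linear group $\mathrm{SO}(\C^J)$ acts trivially on $\CH_*(T_J)$. Every permutation matrix belongs to $\mathrm{SO}(\C^J)\cdot\mu_2^J$, which proves the claim.

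\smallskip
{\it Third step: conclusion.} By averaging, every class on $S'_J$ is represented by an $\Sy_J$-invariant cycle. Let $z$ be a class on $Y_{\overline S}$. Pulling back and taking closures, we can write $e_{\Sy_\beta}z=\sum_Jz_J+z'$. Here $z_J$ is an $\Sy_J$-invariant cycle on $Y_{\overline S}$ with $|J|\ge6$, and $z'$ is supported on $Y_{\overline S\setminus S}$. Since $\overline S\subset\Lambda(J,4)$, each $z_J$ is negligible by Proposition~\ref{threefold}. The class $e_Gz'$ is negligible too. Hence so is $e_Gz$. \qed

\section{Proof of Theorems~\ref{main} and~\ref{higher}}\label{S:main}

We now reduce to tautological classes on powers of the cubic and use the invariant theory of the orthogonal group. This follows the approach of Voisin \cite{V08} and Yin \cite{Yin} for K3 surfaces, adapted to cubics in \cite{FLV2}.

\subsection{The motive of the generic LLSS eightfold}
Let $Z$ be the generic fiber of $\mathcal Z\to B$. Let $V\coloneqq(Y,\pi)(2)$, a self-dual motive over $K$ of weight $0$. We identify the geometric generic fibers with very general fibers \cite[Lemma~2.1]{Via}. The realization $H$ of $V$ is then a Hodge structure of rank $22$. Its monodromy group is Zariski dense in $\mathrm O(H)$ \cite{Beau2}, and its Hodge group is $\mathrm{SO}(H)$.

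A tautological class on $V^{\otimes m}$ is a linear combination of \emph{matchings}, that is, of products $\prod\pi_{ij}$ in which each index occurs exactly once. By self-duality, we use the same word for morphisms between tensor powers of $V$.

\begin{proposition}\label{motive}
Over $K$, there are morphisms $\iota\colon\hh(Z)\to M$ and $\varpi\colon M\to\hh(Z)$ with $\varpi\circ\iota=\mathrm{id}$, where $M$ is a finite direct sum of Tate twists of the motives
\begin{equation}\label{types}
\Sym^aV\quad(0\le a\le4),\qquad\Sym^aV\otimes V\quad(1\le a\le2).
\end{equation}
Moreover, $V(-1)$ is a direct summand of $\hh(Z)$, with realization $H^2(Z,\QQ)_{\rm prim}$.
\end{proposition}

\begin{proof}
Consider the category of direct summands of sums of Tate twists of the $V^{\otimes j}$ with $j\le4$. It contains $\hh(Z)$: by \cite[Theorem~1.1 and proof of Theorem~3.1]{FLV2}, $\hh(Z)$ is a direct summand of a sum of Tate twists of $\hh(Y^4)$, through generically defined correspondences.

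The partition of $m\le8$ indices into singletons is admissible. By Theorem~\ref{cubic}, morphisms in this category are combinations of matchings. By the fundamental theorems of invariant theory \cite{Weyl}, the matchings form a basis of $(H^{\otimes m})^{\mathrm{SO}(H)}$ for $m\le8$. The Hodge realization is therefore fully faithful on this category, and it suffices to prove both assertions for Hodge structures.

We have $H^2(Z,\QQ)_{\rm prim}\cong H(-1)$ by \cite[Theorem~1]{AG}. Under the Looijenga--Lunts--Verbitsky algebra, the cohomology of a variety of $K3^{[4]}$-type is the sum of the irreducible representations of highest weights $(4)$, $(2,1)$, $(2)$ and $(0)$ \cite[Theorem~1.1 and Section~3]{GKLR}. These are summands of $\Sym^4\wt H$, $\Sym^2\wt H\otimes\wt H$, $\Sym^2\wt H$ and $\QQ$, where $\wt H$ is the standard representation. The decomposition is compatible with Hodge structures, and $\wt H\cong H\oplus\QQ^3$ up to Tate twists. Expanding gives \eqref{types}.
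\end{proof}

A tensor product of $n$ motives from \eqref{types} has the form $e_GV^{\otimes m}$ for a partition with group $G$. Its blocks $\beta$ satisfy
\begin{equation}\label{3n}
\textstyle\sum_\beta\min(|\beta|,2)\le3n .
\end{equation}
For $n\le4$ this partition is admissible. Indeed, if $u$ of the factors are $\Sym^4V$, then $m\le12+u$ and $s\le8-u$. Theorem~\ref{cubic} thus gives:
\begin{equation}\label{Mn}
\text{for $n\le4$, every component of a class on $M^{\otimes n}$ is a combination of matchings.}
\end{equation}

\subsection{Special fibers}
Fix $b\in B$. Cycles over $K$ specialize to the fibers over $b$, compatibly with products and correspondences \cite[Section~20.3]{Ful}. Every generically defined cycle arises in this way.

The group $\CH^2(Y_b)$ injects into cohomology \cite{BS}, and the intersection form on its primitive part $\operatorname{Hom}(\mathbf 1,V_b)$ is definite. Hence $V_b=V_\tr\oplus\mathbf 1^{\oplus(22-r)}$, where $V_\tr$ is cut out by a self-dual projector $\pi^\tr$. By Proposition~\ref{motive}, $\CH^2(Y_b)_{\rm prim}\cong\CH^1(Z_b)_{\rm prim}$, so the rank of $V_\tr$ is $r=23-\rho(Z_b)$.

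Call a class on $V_b^{\otimes m}$ \emph{distinguished} if it is a linear combination of external products of classes $\pi_{ij}$ and of elements of $\CH^2(Y_b)_{\rm prim}$. Distinguished classes are stable under external products and under the action of matchings. Let $D^*(Z_b^n)$ be the space of $z\in\CH^*(Z_b^n)$ such that all components of $\iota^{\otimes n}z$ are distinguished.

\begin{lemma}\label{subring}
The spaces $D^*(Z_b^n)$ are subrings, stable under pullback along projections. They contain the divisors. For $n\le4$, they contain $\GDCH^*(Z_b^n)$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{Mn}. In particular $[Z_b]\in D^0(Z_b)$, which gives stability under pullback.

Let $\mu\colon\hh(Z)^{\otimes2}\to\hh(Z)$ be the intersection product. By self-duality and \eqref{Mn} for $n=3$, the components of $\iota\circ\mu\circ\varpi^{\otimes2}$ are combinations of matchings. The product on $Z_b^n$ is induced by $\mu^{\otimes n}$, so $D^*(Z_b^n)$ is a subring for every $n$.

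Let $\gamma\colon V(-1)\to\hh(Z)$ be the inclusion of Proposition~\ref{motive}, and let $\gamma'$ be a retraction. For a divisor $\ell$ on $Z_b$, the class $\ell-\gamma\gamma'\ell$ is homologous to a multiple of the polarization, and hence equal to it. The polarization is generically defined. Moreover $\gamma'\ell\in\CH^2(Y_b)_{\rm prim}$, and the components of $\iota\circ\gamma$ are combinations of matchings. Thus $\ell\in D^1(Z_b)$. Finally, divisors on $Z_b^n$ are sums of pullbacks from the factors.
\end{proof}

\begin{lemma}\label{inject}
If $3n\le2r+1$, or if $Y_b$ has finite-dimensional motive, then $D^*(Z_b^n)$ injects into cohomology.
\end{lemma}

\begin{proof}
Let $z\in D^*(Z_b^n)$ be homologically trivial. A component of $\iota^{\otimes n}z$ is a $G$-invariant distinguished class on some $V_b^{\otimes m}$, for a partition satisfying \eqref{3n}. Decompose it according to $V_b=V_\tr\oplus\mathbf 1^{\oplus(22-r)}$. Each piece is a $G_I$-invariant, homologically trivial combination $w$ of matchings on $V_\tr^{\otimes I}$, for some subset $I$.

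By the second fundamental theorem for the orthogonal group of rank $r$ quadratic spaces \cite{Weyl}, $w$ is a linear combination of classes
\[ \det\bigl(\pi^\tr_{ij}\bigr)_{i\in I_1,\,j\in I_2}\times(\text{a matching on the other indices}), \]
where $I_1,I_2\subset I$ are disjoint sets of $r+1$ elements. Such a class is killed by $e_{G_I}$ if $I_1$ or $I_2$ contains two elements of one block. If $3n\le2r+1$, this is always the case by \eqref{3n}, and $w=e_{G_I}w=0$. If the motive of $Y_b$ is finite-dimensional, then $\bigwedge^{r+1}V_\tr$ is finite-dimensional with zero cohomology, so it vanishes \cite{Kim}. The determinants are then zero.
\end{proof}

For small $r$ we need finite-dimensionality. We obtain it by Laterveer's method \cite{Lat} of spreading out a Kuga--Satake correspondence. The input from \cite{OAI} is the following: \emph{for every complex projective K3 surface $S$, there are an abelian variety $A$ and an algebraic correspondence inducing an injection $H^2_\tr(S,\QQ)\to H^2(A,\QQ)$.}

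\begin{lemma}\label{finite}
If $r\le5$, then $Y_b$ has finite-dimensional motive. For $r\le3$, this does not depend on \cite{OAI}.
\end{lemma}

\begin{proof}
The algebraic part of the Mukai lattice of $Y_b$ \cite{AT} is even and indefinite of rank $24-r$, and its discriminant group has at most $r$ generators. It therefore splits off a hyperbolic plane \cite[Corollary~1.13.5]{Nik}. So the Mukai lattice of $Y_b$ is Hodge isometric to that of a projective K3 surface $S'$ of Picard number $22-r$. By B\"ulles \cite{Bu}, the transcendental motives of $Y_b$ and $S'$ are isomorphic up to a twist. For $r\le3$ we are done, since K3 surfaces of Picard number at least $19$ have finite-dimensional motive \cite{Ped}.

In general, $\operatorname{NS}(S')$ also splits off a hyperbolic plane, so it contains a primitive class of square $4$. The rational points of the special orthogonal group of its complement are dense in the real points. One of them moves the period of $S'$ into the open set of periods of smooth quartics. K3 surfaces with Hodge isometric rational second cohomology have isomorphic Chow motives \cite{Huy}. By specialization, it thus suffices to treat the generic quartic $S$, over the function field $k$ of the space of quartics.

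Let $N$ be the primitive motive of $S$. Two distinct points impose independent conditions on quartics. As in \eqref{bundle}, it follows that $\CH^2(S\times S)$ is spanned by the diagonal and monomials in the hyperplane classes. Hence $\operatorname{End}(N)=\QQ$.

Identify $S_{\bar k}$ with a very general quartic. Let $\gamma\colon N_{\bar k}\to\hh^2(A)$ be given by \cite{OAI}, and let $\eta$ be an ample class on $A$. The endomorphism ${}^t\gamma\circ\eta^{\dim A-2}\circ\gamma$ acts on the cohomology of $N$ by a rational scalar. This scalar is non-zero, by the Hodge--Riemann relations applied to the image of the holomorphic $2$-form. The average of the Galois conjugates of this endomorphism is defined over $k$, so it is a non-zero multiple of $\mathrm{id}_N$. Therefore $N_{\bar k}$ is a direct summand of a sum of motives of abelian varieties, and is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
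Let $n\le4$. By Lemma~\ref{subring}, $R^*(Z_b^n)\subset D^*(Z_b^n)$. If $3n\le2r+1$, we conclude by Lemma~\ref{inject}. Otherwise $r\le5$, and even $r\le3$ when $n\le3$. We then conclude by Lemmas~\ref{finite} and~\ref{inject}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Part (i) follows from Lemmas~\ref{subring} and~\ref{inject}.

In (ii), one implication is trivial. Assume that $\GDCH^*(Z_b^n)$ injects into cohomology for all $b$ and $n$, so that $\CH^*(Z^n)$ does too. Since $V(-1)$ is a summand of $\hh(Z)$, the projector of $\bigwedge^{23}V$ gives a homologically trivial class on $Z^{46}$. Hence $\bigwedge^{23}V=0$. By specialization, every smooth cubic fourfold has finite-dimensional motive.

Let $z\in\CH^*(Z^n)$. The cohomology classes of the components of $\iota^{\otimes n}z$ are invariant under monodromy, hence under $\mathrm O(H)$. So $\iota^{\otimes n}z$ is homologous to a class $w$ whose components are combinations of matchings. By assumption $z=\varpi^{\otimes n}w$. The components of $\iota\circ\varpi$ are combinations of matchings, so $z$ specializes to an element of $D^*(Z_b^n)$. Thus $R^*(Z_b^n)\subset D^*(Z_b^n)$ for all $n$, and Lemma~\ref{inject} gives Conjecture~\ref{conj}.
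\end{proof}

\begin{thebibliography}{GKLR22}

\bibitem[AG20]{AG} N.~Addington and F.~Giovenzana, \emph{On the period of Lehn, Lehn, Sorger, and van Straten's symplectic eightfold}, arXiv:2003.10984.

\bibitem[AL17]{AL} N.~Addington and M.~Lehn, \emph{On the symplectic eightfold associated to a Pfaffian cubic fourfold}, J. Reine Angew. Math. \textbf{731} (2017).

\bibitem[AT14]{AT} N.~Addington and R.~Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. \textbf{163} (2014).

\bibitem[Bea86]{Beau2} A.~Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. \textbf{1194}, Springer, 1986.

\bibitem[Bea07]{Beau} A.~Beauville, \emph{On the splitting of the Bloch--Beilinson filtration}, in: Algebraic cycles and motives, Vol.~2, Cambridge Univ. Press, 2007.

\bibitem[BS83]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

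\bibitem[B\"ul20]{Bu} T.-H.~B\"ulles, \emph{Motives of moduli spaces on K3 surfaces and of special cubic fourfolds}, Manuscripta Math. \textbf{161} (2020); arXiv:1806.08284.

\bibitem[Dol12]{Dol} I.~Dolgachev, \emph{Classical algebraic geometry}, Cambridge Univ. Press, 2012.

\bibitem[Edm65]{Ed} J.~Edmonds, \emph{Minimum partition of a matroid into independent subsets}, J. Res. Nat. Bur. Standards \textbf{69B} (1965).

\bibitem[EGH96]{EGH} D.~Eisenbud, M.~Green and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996).

\bibitem[EK89]{EK} D.~Eisenbud and J.-H.~Koh, \emph{Remarks on points in a projective space}, in: Commutative algebra (Berkeley, 1987), Springer, 1989.

\bibitem[FLV19]{FLV} L.~Fu, R.~Laterveer and Ch.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties} (with an appendix joint with M.~Shen), J. Math. Pures Appl. \textbf{130} (2019).

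\bibitem[FLV21]{FLV2} L.~Fu, R.~Laterveer and Ch.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. \textbf{8} (2021), 1065--1097.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GG12]{GG} S.~Gorchinskiy and V.~Guletski\u{\i}, \emph{Motives and representability of algebraic cycles on threefolds over a field}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem[GKLR22]{GKLR} M.~Green, Y.-J.~Kim, R.~Laza and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. \textbf{382} (2022); arXiv:1906.03432.

\bibitem[Huy19]{Huy} D.~Huybrechts, \emph{Motives of isogenous K3 surfaces}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem[Kim05]{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005).

\bibitem[K\"un93]{Ku} K.~K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. \textbf{113} (1993).

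\bibitem[Lat18]{Lat} R.~Laterveer, \emph{A family of cubic fourfolds with finite-dimensional motive}, J. Math. Soc. Japan \textbf{70} (2018), 1453--1473.

\bibitem[LV24]{LV} R.~Laterveer and Ch.~Vial, \emph{The Beauville--Voisin--Franchetta conjecture and LLSS eightfolds}, arXiv preprint, April 2024.

\bibitem[LLSS17]{LLSS} Ch.~Lehn, M.~Lehn, Ch.~Sorger and D.~van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. \textbf{731} (2017).

\bibitem[LU22]{LU} J.~Levinson and B.~Ullery, \emph{A Cayley--Bacharach theorem and plane configurations}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem[Maz26]{Maz} C.~Mazzanti, \emph{On the Chow ring of double EPW quartics}, arXiv:2603.02251.

\bibitem[Nik80]{Nik} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem[O'G13]{OG} K.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. \textbf{100} (2013).

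\bibitem[Ope26]{OAI} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for K3 surfaces}, preprint, October 2026, \url{github.com/openai/math}.

\bibitem[PSY17]{PSY} N.~Pavic, J.~Shen and Q.~Yin, \emph{On O'Grady's generalized Franchetta conjecture}, Int. Math. Res. Not. (2017).

\bibitem[Ped12]{Ped} C.~Pedrini, \emph{On the finite dimensionality of a K3 surface}, Manuscripta Math. \textbf{138} (2012), 59--72.

\bibitem[SV16]{SV} M.~Shen and Ch.~Vial, \emph{The Fourier transform for certain hyperK\"ahler fourfolds}, Mem. Amer. Math. Soc. \textbf{240} (2016).

\bibitem[Via13]{Via} Ch.~Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. \textbf{18} (2013).

\bibitem[Voi04]{V04} C.~Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, in: The Fano Conference, Univ. Torino, 2004.

\bibitem[Voi08]{V08} C.~Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds}, Pure Appl. Math. Q. \textbf{4} (2008).

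\bibitem[Wey39]{Weyl} H.~Weyl, \emph{The classical groups}, Princeton Univ. Press, 1939.

\bibitem[Yin15]{Yin} Q.~Yin, \emph{Finite-dimensionality and cycles on powers of K3 surfaces}, Comment. Math. Helv. \textbf{90} (2015).

\end{thebibliography}

\end{document}
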